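\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}

\begin{document}
\title[Nilpotent algebras from polynomial quasigroups]{Recovering a nilpotent algebra from its polynomial quasigroup: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nilpotent algebras, polynomial quasigroups, derived operations, Malcev correspondence}
\subjclass[2020]{17A30, 20N05, 17B30}

\begin{abstract}
Bahturin and Olshanskii determined when the sum and the product in nilpotent nonassociative algebras can be expressed through a polynomial quasigroup operation and the scalar multiplications. We give a short, self-contained proof of their theorem. It treats all fields with more than two elements at once, and it also yields a criterion for an arbitrary variety of nilpotent algebras.
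\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note is about nilpotent algebras over a field $\F$, with no identities imposed on the product. On such an algebra, a polynomial
\[
a\circ b=a+b+kab+lba+ma^2+nb^2+\dots
\]
defines a quasigroup \cite[Proposition 1.5]{BO}. One may ask whether the algebra can be recovered from this quasigroup and the scalar multiplications.

For rational Lie algebras with the Baker--Campbell--Hausdorff product, the positive answer belongs to the correspondence of Malcev \cite{M} and Lazard \cite{Laz}. See \cite[Chapter 10]{KHU} for an exposition, \cite{Bag} for a recent extension, and \cite{MPS} for an analogue relating nilpotent loops to Sabinin algebras. The general question was answered by Yu.~Bahturin and A.~Olshanskii \cite[Theorem 2.4]{BO}. If $|\F|\ge3$, recovery is always possible unless $k=l$, or $k=-l$ and $m=n=0$. We give a simpler proof of this result, which appears below as Theorem \ref{tMain}.

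The proof in \cite{BO}, the only earlier one known to us, first brings the quadratic part of $\circ$ to a special form. This takes three computational lemmas and a chain of auxiliary operations, with separate arguments for characteristic $2$ and for the field of three elements. An induction on the nilpotency class follows.

We need no normalization. Our calculations take place in the space of derived operations of top degree, where one can add and subtract freely. In class $2$, the difference between $(\lambda a)\circ(\lambda b)$ and $\lambda(a\circ b)$ puts the \emph{entire} quadratic part of $\circ$ in this space, and the conditions on $k,l,m,n$ come out of two linear identities. In higher class, each monomial of top degree is the difference of two values of one derived operation.

Several ideas are taken from \cite{BO}. These are the induction in the free nilpotent algebra, the additivity of $\circ$ in top degree, the use of scalars to separate degrees one and two, and the substitutions into an approximate product and an approximate sum. The two obstructions in the exceptional cases are also those of \cite{BO}. Lifting formulas one degree at a time is the classical way of inverting the Baker--Campbell--Hausdorff formula \cite{Laz,KHU}. No result of these works is used in our proofs.

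Section \ref{sDer} sets up the notation, and Section \ref{sRec} proves the theorem. In Section \ref{sVar} we note what the same argument gives in other varieties.

\section{Derived operations in the free nilpotent algebra}\label{sDer}

\subsection{Formulas and substitutions}\label{ssForm}

For an algebra $A$, let $A^i$ be the span of all products of $i$ elements of $A$, with any bracketing. The algebra is \emph{nilpotent of class} $\le c$ if $A^{c+1}=0$. We fix a nonassociative polynomial with coefficients in $\F$,
\begin{equation}\label{eCirc}
x\circ y=x+y+q(x,y)+\dots,\qquad q(x,y)=kxy+lyx+mx^2+ny^2,
\end{equation}
where the omitted terms have degree at least $3$. A \emph{formula} is an expression built from $x$ and $y$ by means of $\circ$ and multiplications by scalars. A binary operation on $A$ is \emph{derived} if it is given by a formula.

Let $N$ be the free nilpotent algebra of class $c\ge1$ on $x,y$. The nonassociative monomials in $x,y$ of degree $\le c$ form a basis of $N$. If $f\in N$ and $a,b$ lie in an algebra of class $\le c$, then $f(a,b)$ denotes the image of $f$ under the homomorphism $x\mapsto a$, $y\mapsto b$.

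Let $D\subseteq N$ be the set of values of all formulas, that is, the least subset containing $x,y$ and closed under $\circ$ and the scalar multiplications. In particular, $0\in D$. Homomorphisms of algebras respect these operations, so a formula with value $f\in D$ gives the operation $f(a,b)$ in every algebra of class $\le c$. Substituting formulas into a formula, we see that
\[
f(u,v)\in D\quad\text{whenever } f,u,v\in D.
\]

\subsection{The top degree}

The ideal $N^c$ annihilates $N$ on both sides. Hence, if $f\in N$ has linear part $\alpha x+\beta y$, then
\begin{equation}\label{eShift}
f(u+z,v+z')=f(u,v)+\alpha z+\beta z'\qquad(u,v\in N;\ z,z'\in N^c).
\end{equation}
Put $Z=D\cap N^c$.

\begin{lemma}\label{lZ}
The set $Z$ is a subspace of $N$. If $f\in Z$ and $u,v\in D$, then $f(u,v)\in Z$.
\end{lemma}

\begin{proof}
By (\ref{eShift}), $z\circ z'=z+z'$ for $z,z'\in N^c$, and the first claim follows. The second holds because endomorphisms of $N$ map $N^c$ into itself.
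\end{proof}

\section{Recovering the sum and the product}\label{sRec}

\subsection{Operations of top degree}

The condition in the theorem of Bahturin and Olshanskii is
\begin{equation}\label{eCond}
k\ne l,\quad\text{and}\quad k\ne-l\ \text{ if }\ m=n=0.
\end{equation}
It is needed only in class $2$.

\begin{lemma}\label{lTwo}
If $c=2$, $|\F|\ge3$ and {\rm(\ref{eCond})} holds, then $Z=N^2$.
\end{lemma}

\begin{proof}
Choose a scalar $\lambda\ne0,1$ and put $u=\lambda(x\circ y)$, $z=(\lambda^2-\lambda)q(x,y)$. Both $u$ and $u+z=(\lambda x)\circ(\lambda y)$ lie in $D$. So do the elements
\[
u\circ(-u)\qquad\text{and}\qquad(u+z)\circ(-u)=u\circ(-u)+z.
\]
They have no linear part, so they lie in $Z$. Therefore $z\in Z$, and $q(x,y)\in Z$.

Now Lemma \ref{lZ} shows that $Z$ contains
\[
p(x,y)=q(x,y)-q(x,0)-q(0,y)=kxy+lyx.
\]
If $k\ne-l$, then $xy\in Z$, because
\[
(k^2-l^2)\,xy=k\,p(x,y)-l\,p(y,x).
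\]
If $k=-l$, then one of $q(x,0)=mx^2$ and $q(0,x)=nx^2$ is nonzero, so $x^2\in Z$. Hence $xy+yx=(x\circ y)^2-x^2-y^2\in Z$, and again $xy\in Z$, because
\[
(k-l)\,xy=p(x,y)-l\,(xy+yx).
\]
Substitutions into $xy$ give $yx,x^2,y^2\in Z$.
\end{proof}

\begin{lemma}\label{lHigh}
If $c\ge3$ and $D+N^c=N$, then $Z=N^c$.
\end{lemma}

\begin{proof}
Choose $\pi=xy+g\in D$ with $g\in N^c$. Let $w=w_1w_2$ be a monomial of degree $c$, and choose $u,v\in D$ congruent to $w_1,w_2$ modulo $N^c$. Then $uv=w$. Since $c\ge3$, one of $u,v$ lies in $N^2$.

Suppose $v\in N^2$. The monomials of $g$ have degree $c$, so those involving $y$ vanish under the substitution $x\mapsto u$, $y\mapsto v$. Thus $g(u,v)=g(u,0)$, and
\[
w=\pi(u,v)-\pi(u,0).
\]
Both terms on the right lie in $D\cap N^c=Z$, so $w\in Z$. If $u\in N^2$, then in the same way $w=\pi(u,v)-\pi(0,v)\in Z$. The monomials $w$ span $N^c$.
\end{proof}

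\subsection{The theorem of Bahturin and Olshanskii}

\begin{theorem}\label{tMain}
Let $|\F|\ge3$ and $c\ge2$. The sum $a+b$ and the product $ab$ are derived from the operation {\rm(\ref{eCirc})} and the scalar multiplications in every nilpotent $\F$-algebra of class $c$ if and only if {\rm(\ref{eCond})} holds. In that case, each of them is given by one formula valid in all algebras of class $\le c$.
\end{theorem}

\begin{proof}
Suppose that (\ref{eCond}) fails. Consider the subspace
\[
M=\begin{cases}
\mathrm{span}\{x,\,y,\,x^2,\,y^2,\,xy+yx\}+N^3&\text{if }k=l,\\
\mathrm{span}\{x,\,y,\,xy-yx\}+N^3&\text{otherwise.}
\end{cases}
\]
For $u,v\in N$, the element $q(u,v)$ equals $k(uv+vu)+mu^2+nv^2$ in the first case and $k(uv-vu)$ in the second, so it lies in $M$. Hence $M$ is closed under $\circ$, and $D\subseteq M$. As $xy\notin M$, the product is not derived in the algebra $N$, which has class $c$.

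Now assume (\ref{eCond}). We prove that $D=N$ by induction on $c\ge1$. By Subsection \ref{ssForm}, this gives the required formulas. For $c=1$, the subspace $Z$ contains $x$ and $y$, so it equals $N$.

Let $c\ge2$. The induction hypothesis, applied to the free nilpotent algebra $N/N^c$, says that $D+N^c=N$. By Lemma \ref{lTwo} or Lemma \ref{lHigh}, $N^c\subseteq D$. Choose $\sigma=x+y+h\in D$ with $h\in N^c$. For $u\in D$ and $z\in N^c$, formula (\ref{eShift}) shows that $D$ contains
\[
\sigma(u,z)=u+h(u,0)+z.
\]
As $z$ runs through $N^c$, this element runs through the whole coset $u+N^c$. Therefore $D=D+N^c=N$.
\end{proof}

\begin{rk}
The size of $\F$ was used only to choose $\lambda$ in Lemma \ref{lTwo}. The example following \cite[Theorem 2.4]{BO} shows that the field of two elements must be excluded.
\end{rk}

\section{Other varieties}\label{sVar}

In a particular algebra, recovery may be possible even though (\ref{eCond}) fails. The argument above shows exactly when this happens. Let $\mathcal V$ be a variety of algebras of class $\le c$, for instance the variety generated by one nilpotent algebra. Now let $N$ be the free algebra of $\mathcal V$ on $x,y$, define $D$ and $Z$ as before, and let $W$ be the span of all $q(u,v)$ with $u,v\in N$.

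\begin{prop}\label{pVar}
Let $|\F|\ge3$. The sum and the product are given by formulas valid throughout $\mathcal V$ if and only if $xy\in W+N^3$.
\end{prop}

\begin{proof}
We may assume $N\ne0$. Then $\mathcal V$ contains a nonzero algebra with zero product, so $x,y$ are linearly independent modulo $N^2$. The subspace $\F x+\F y+W+N^3$ is closed under $\circ$, hence contains $D$, and it meets $N^2$ in $W+N^3$. This proves the necessity.

Conversely, the condition passes to $N/N^c$, which is free in the subvariety of algebras of class $\le c-1$. Section \ref{sDer}, Lemma \ref{lHigh} and the induction in Theorem \ref{tMain} use only the universal property of $N$ and the fact that monomials of degree $c$ span $N^c$. So it remains to check that $Z=N^2$ when $c=2$. The first paragraph of the proof of Lemma \ref{lTwo} gives $q(x,y)\in Z$. We have $D+N^2=N$ by the case $c=1$, and $q(u,v)$ depends only on $u,v$ modulo $N^2$. Thus $W\subseteq Z$ by Lemma \ref{lZ}. Hence $xy\in Z$, and substitutions give $Z=N^2$.
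\end{proof}

\textbf{Example.} In anticommutative algebras $q(x,y)=(k-l)xy$, so $k\ne l$ is sufficient; compare \cite[Theorem 2.7]{BO}. For nilpotent Lie algebras of characteristic $0$, with $k=\frac12$ and $l=0$, we obtain the existence of the inverse Baker--Campbell--Hausdorff formulas.

\end{document}
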